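\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,right=2.5cm,left=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\title{Nonzero digits of factorials and Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an integer $b\geq 2$, let $\nu(x)$ be the number of nonzero digits of $x$ in base $b$. The expected order of $\nu(n!)$ is $n\log n$, while the known lower bounds are hardly larger than $\log n$. We prove lower bounds which are powers of $n$. We show that $\sum_{n\leq N}1/\nu(n!)=O(N^{2/3})$, so that $\nu(n!)\geq n^{1/3-o(1)}$ for almost all $n$, and that $\nu(n!)\gg n^{3/5}$ for infinitely many $n$. We also treat the Catalan numbers and other hypergeometric sequences $(a_n)$: for every $\delta>0$ there is $\varepsilon>0$ such that $\nu(a_n)>n^\varepsilon$ for all but $O(N^\delta)$ of the integers $n\leq N$.
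\end{abstract}

\maketitle

\section{Introduction and main theorems}

Throughout, $\N=\{1,2,\dots\}$ and $b\geq2$ is a fixed integer. For $x\in\N$, let $\nu(x)$ be the \textbf{number of nonzero digits} of $x$ in base $b$. The sum of the digits lies between $\nu(x)$ and $(b-1)\nu(x)$, so our results apply to it as well. A statement holds for \textbf{almost all} $n$ if the exceptions have asymptotic density zero. Implied constants may depend on $b$.

The integer $n!$ has about $n\log_bn$ digits, and only $O(n)$ of them are trailing zeros. The other digits are believed to look random, which leads to the following folklore conjecture.

\begin{conj}\label{conj}
$\nu(n!)\gg n\log n$.
\end{conj}

Much less is known. F. Luca \cite{Luc} proved $\nu(n!)\gg\log n$, using the fact that $n!$ is a multiple of a large number of the form $b^m-1$. C. Sanna refined this method.

\begin{prop}[\cite{San}]\label{sanna}
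For all large $n$, we have $\nu(n!)\gg\log n\log\log\log n$.
\end{prop}

For the Catalan numbers $C_n=\frac1{n+1}\binom{2n}n$ and the central binomial coefficients, the expected order is $n$. F. Luca and I. E. Shparlinski obtained the following bound.

\begin{prop}[\cite{LS}]\label{lucashp}
Let $\psi(n)\to0$. For almost all $n$, each of $C_n$ and $\binom{2n}n$ has at least $\psi(n)\sqrt{\log n}$ nonzero digits.
\end{prop}

Bounds of order $\log n$ for almost all terms of some other combinatorial sequences are given in \cite{CLRZ}. The problem considered here is whether the number of nonzero digits of $n!$ and of $C_n$ grows like a power of $n$. To our knowledge, this was not known even along a subsequence. We solve it for almost all $n$. We do not prove Conjecture \ref{conj}, nor a power bound for every $n$.

Our first main result concerns factorials. It is uniform in the position of the interval of summation.

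\begin{thm}\label{factorial}
For all $M,\ell\in\N$, we have
$$\sum_{M\leq n<M+\ell}\frac1{\nu(n!)}\ll\ell^{2/3}.$$
\end{thm}

In particular, only $O(kN^{2/3})$ integers $n\leq N$ satisfy $\nu(n!)\leq k$. Taking $k$ to be an arbitrarily small multiple of $N^{1/3}$, we get the following.

\begin{cor}\label{almostall}
Let $\psi(n)\to0$. Then $\nu(n!)\geq\psi(n)\,n^{1/3}$ for almost all $n$.
\end{cor}

A larger exponent is attained in every dyadic interval.

\begin{thm}\label{maximum}
For all $N\in\N$, we have
$$\max_{N\leq n\leq2N}\nu(n!)\gg N^{3/5}.$$
\end{thm}

Theorems \ref{factorial} and \ref{maximum} are proved in Section \ref{sec2}.

Our second main result does not require each term of the sequence to divide the next. We call a sequence $(a_n)$ in $\N$ \textbf{hypergeometric with rational parameters} if $a_{n+1}/a_n=R(n)$ for all large $n$, where $R\in\Q(X)$ has only rational zeros and poles. We call it \textbf{degenerate} if $a_n=c^nQ(n)$ for all large $n$, with $c\in\Q$ and $Q\in\Q(X)$. The degenerate sequence $a_n=b^n$ shows that some restriction is needed.

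\begin{thm}\label{hyper}
Let $(a_n)$ be hypergeometric with rational parameters and not degenerate. For every $\delta>0$ there are $\varepsilon>0$ and $C>0$ such that
$$\bigl|\{n\leq N\mid\nu(a_n)\leq n^{\varepsilon}\}\bigr|\leq CN^{\delta}\qquad(N\in\N).$$
\end{thm}

This applies to $n!$, and then gives a much smaller exceptional set than Theorem \ref{factorial}, with a smaller exponent. It also applies to $C_n$ and $\binom{2n}n$, which are not degenerate because their orders of growth are $4^nn^{-3/2}$ and $4^nn^{-1/2}$.

\begin{cor}
For every $\delta>0$ there is $\varepsilon>0$ such that, for all but $O_\delta(N^\delta)$ of the integers $n\leq N$, each of $n!$, $C_n$ and $\binom{2n}n$ has more than $n^\varepsilon$ nonzero digits.
\end{cor}

Theorem \ref{hyper} is proved in Section \ref{sec3}. All the proofs are elementary and the constants are effective. They use the fact that a long run of zeros survives multiplication by a small number. Such a run cuts a term of the sequence into pieces which, for some time, obey the same recurrence separately. Every piece is forced to become long, so it can be cut in its turn.

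Runs of zeros have been followed in this way for fixed multipliers. S. Kadyrov \cite{Kad} attaches a rational number to each run and uses methods related to the Subspace Theorem. He shows that most products $g_1^{v_1}\cdots g_l^{v_l}$ have a positive proportion of nonzero digits when $l\geq4$ and $b,g_1,\dots,g_l$ are multiplicatively independent. He attributes the use of these rationals to unpublished notes on the powers of a single integer, and Lemma \ref{samecut} below is a version of the same device. The triangles swept out by the runs also occur in T. Tao's work on the Collatz map \cite{Tao}, and packings by such triangles were studied by H. G. Eggleston \cite{Egg}. The Diophantine estimates in \cite{Kad} need a fixed finite set of primes, whereas the ratios of our sequences involve unboundedly many.

We remark that the proof of Theorem \ref{factorial} has an analogue in $\mathbb F_2[X]$, where $(1+X)^n$ has only $n^{1/2+o(1)}$ terms for almost all $n$. Thus Conjecture \ref{conj} will need a different idea.

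\section{Proof of Theorems \ref{factorial} and \ref{maximum}}\label{sec2}

We begin with notation for both sections. Let $\D$ be the set of positive elements of $\Z[1/b]$. Every $y\in\D$ has a finite expansion $y=\sum_{i\in\Z}d_ib^i$ with $0\leq d_i<b$. We put
$$S(y)=\{i\mid d_i\neq0\},\qquad\nu(y)=|S(y)|,\qquad\lambda(y)=\max S(y)-\min S(y)+1,$$
and $y_{<j}=\sum_{i<j}d_ib^i$ for $j\in\Z\cup\{\pm\infty\}$.

A \textbf{gap} of $y$ is a pair $(e,e')$ of consecutive elements $e<e'$ of $S(y)$, and its \textbf{length} is $e'-e$. The lengths of the gaps add up to $\lambda(y)-1$. Any $m-1$ gaps divide $S(y)$ into $m$ blocks. This gives a decomposition $y=z_1+\dots+z_m$ with $z_r\in\D$, numbered from the lowest block upwards. We call the $z_r$ the \textbf{pieces} obtained by cutting $y$ at these gaps.

Let $v_p$ be the $p$-adic valuation. For a positive rational $x$, we put $x^\flat=\prod_{p\nmid b}p^{v_p(x)}$. If $y\in\D$, then $y^\flat$ is an integer dividing the integer $yb^{-\min S(y)}$. Hence
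\begin{equation}\label{flat}
y^\flat<b^{\lambda(y)}.
\end{equation}

\begin{lem}\label{additive}
Let $z_1,\dots,z_m$ be the pieces obtained by cutting $y\in\D$ at gaps of length at least $g$. If $q\in\N$ and $q\leq b^{g-1}$, then $\nu(qy)=\sum_{r=1}^m\nu(qz_r)$, and
$$\frac1{\nu(qy)}\leq\frac1{m^2}\sum_{r=1}^m\frac1{\nu(qz_r)}.$$
\end{lem}

\begin{proof}
If $(e,e')$ is the gap between $z_r$ and $z_{r+1}$, then $qz_r<b^{g-1}b^{e+1}\leq b^{e'}$ and $qz_{r+1}\in b^{e'}\N$. So the sets $S(qz_r)$ are disjoint, which gives the equality. The inequality then follows from the Cauchy--Schwarz inequality.
\end{proof}

The exponent $2/3$ comes from the next computation. We put
$$\kappa=\Bigl(\frac78\Bigr)^{1/3},\qquad x_m=\frac{54}{14m^3-27}\quad(m\geq2).$$

\begin{lem}\label{numerical}
We have $\sum_{m\geq2}x_m<0.95$. If $t>0$ and $u\geq x_mt$, then
$$\frac{u^{2/3}}m\leq\kappa\bigl((t+u)^{2/3}-t^{2/3}\bigr).$$
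\end{lem}

\begin{proof}
The first four terms of the series are
$$\frac{54}{85}+\frac{54}{351}+\frac{54}{869}+\frac{54}{1723}<0.883.$$
For $m\geq6$ we have $x_m\leq4m^{-3}$. By convexity, the remaining terms add up to at most $4\int_{11/2}^\infty s^{-3}\,ds<0.067$.

If $u\geq x_mt$, then $t+u/2\leq7m^3u/27$. Since $s^{-1/3}$ is convex,
\[
(t+u)^{2/3}-t^{2/3}=\frac23\int_t^{t+u}s^{-1/3}\,ds\geq\frac23\,u\Bigl(t+\frac u2\Bigr)^{-1/3}\geq\frac{u^{2/3}}{\kappa m}.\qedhere
\]
\end{proof}

Let $H,T\in\N$ with $T\geq100$. We call a finite sequence in $\N$ \textbf{$\boldsymbol{(H,T)}$-regular} if all its terms are at most $b^H$, and every product $P$ of $t\geq T$ consecutive terms satisfies $P^\flat\geq b^{0.99tH}$. Any block of consecutive terms of such a sequence is again $(H,T)$-regular.

In the following proposition the initial value $y$ is arbitrary. This is what allows us to apply it to the pieces.

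\begin{prop}\label{chain}
Let $q_1,\dots,q_{\ell-1}$ be $(H,T)$-regular and let $C=T^{1/3}/\kappa$. Then, for every $y\in\D$,
$$\sum_{t=0}^{\ell-1}\frac1{\nu(yq_1\cdots q_t)}\leq C\ell^{2/3}.$$
\end{prop}

\begin{proof}
We use induction on $\ell$, for all $y$ and all $(H,T)$-regular sequences at once. If $\ell\leq T$, the sum is at most $\ell\leq C\ell^{2/3}$. Suppose that $\ell>T$, and write $y_t=yq_1\cdots q_t$.

Let $T\leq t<\ell$. Since $y_t^\flat\geq b^{0.99tH}$, the inequality \eqref{flat} shows that the gaps of $y_t$ have total length greater than $0.99tH-1\geq0.98tH$. We list their lengths as $g_2\geq g_3\geq\cdots$, starting with the index $2$. By Lemma \ref{numerical}, there is $m=m(t)\geq2$ with $g_m\geq x_mtH$. We put
$$u=u(t)=\lceil g_m/H\rceil,$$
so that $u\geq x_mt$ and $(u-1)H\leq g_m-1$.

Cut $y_t$ at its $m-1$ longest gaps, and let $z_1,\dots,z_m$ be the pieces. Let $u'=\min\{u,\ell-t\}$. For $0\leq i<u'$ we have $q_{t+1}\cdots q_{t+i}\leq b^{g_m-1}$. Since $u'<\ell$, Lemma \ref{additive} and the induction hypothesis give
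\begin{equation}\label{block}
\sum_{i=0}^{u'-1}\frac1{\nu(y_{t+i})}\leq\frac1{m^2}\sum_{r=1}^m\sum_{i=0}^{u'-1}\frac1{\nu(z_rq_{t+1}\cdots q_{t+i})}\leq\frac{C(u')^{2/3}}m.
\end{equation}

Now let $t_0=T$, and let $t_{k+1}=t_k+u(t_k)$ as long as $t_k<\ell$. Let $t_s$ be the last of these numbers which is less than $\ell$. For $k<s$, by \eqref{block} and Lemma \ref{numerical}, the terms with $t_k\leq t<t_{k+1}$ contribute at most $C\kappa(t_{k+1}^{2/3}-t_k^{2/3})$. The terms with $t_s\leq t<\ell$ contribute at most $\frac C2(\ell-t_s)^{2/3}$, by \eqref{block}. The terms with $t<T$ contribute at most $T=C\kappa t_0^{2/3}$. Adding these bounds and using H\"older's inequality, we obtain
\[
\sum_{t=0}^{\ell-1}\frac1{\nu(y_t)}\leq C\Bigl(\kappa t_s^{2/3}+\frac12(\ell-t_s)^{2/3}\Bigr)\leq C\Bigl(\kappa^3+\frac18\Bigr)^{1/3}\ell^{2/3}=C\ell^{2/3}.\qedhere
\]
\end{proof}

To check regularity, we use a standard estimate for valuations.

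\begin{lem}\label{valuation}
Let $d\in\N$ and $r\in\Z$ be coprime. Let $P$ be the product of the values of $dj+r$ at $k$ consecutive integers $j$, and suppose that these values lie in $[1,X]$. Then, for every prime $p$,
$$v_p(P)\leq v_p(k!)+\log_pX\leq k+\log_pX.$$
\end{lem}

\begin{proof}
If $p\mid d$, then $v_p(P)=0$. Otherwise at most $\lfloor k/p^i\rfloor+1$ of the values are divisible by $p^i$, and none is when $p^i>X$. It remains to sum over $i\geq1$.
\end{proof}

For the rest of this section, let $\omega$ be the number of primes dividing $b$ and let $T=200\omega$. For $N\geq b^{600}$, we put $H=\lceil\log_b2N\rceil$, so that $H\geq600$ and $N\geq b^{H-2}$. Let $P$ be a product of $t\geq T$ consecutive integers in $[N,2N]$. By Lemma \ref{valuation}, we have $P/P^\flat\leq b^t(2N)^\omega$. Hence
$$\log_bP^\flat\geq t(H-3)-\omega H\geq0.99tH.$$
Thus the sequence $N,N+1,\dots,2N$ is $(H,T)$-regular.

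\begin{proof}[Proof of Theorem \ref{factorial}]
Let $N\geq b^{600}$ and let $I\subset[N,2N]$ be an interval of integers. Proposition \ref{chain}, with $y=(\min I)!$, gives $\sum_{n\in I}1/\nu(n!)\ll|I|^{2/3}$.

We intersect $[M,M+\ell)$ with the intervals $[2^i,2^{i+1})$. Those with $2^i<b^{600}$ contribute $O(1)$ in total. At most two of the others meet $[M,M+\ell)$ without being contained in it, and they contribute $O(\ell^{2/3})$. The ones contained in it have $2^i\leq\ell$, and they contribute $O(\sum_{2^i\leq\ell}2^{2i/3})=O(\ell^{2/3})$.
\end{proof}

For Theorem \ref{maximum}, we also follow the gaps backwards. The point is that a new long gap can appear in $n!$ only if $(n-1)!$ has many nonzero digits.

\begin{proof}[Proof of Theorem \ref{maximum}]
Let $k=\max_{N\leq n\leq2N}\nu(n!)$. We may assume that $N$ is large and $k\leq N^{3/5}$. We put
$$M=\lfloor3N/2\rfloor,\qquad G=(k+b+1)H,\qquad P_t=\frac{M!}{(M-t)!}\quad(0\leq t\leq M-N).$$

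Let $(e,e')$ be a gap of $M!$ of length at least $G$. Write $M!=y+z$ with $0<y<b^{e+1}$ and $z\in b^{e'}\N$. We claim that $z/P_{M-N}\in\D$.

If not, there is $t<M-N$ with $z/P_t\in\D$ and $z/P_{t+1}\notin\D$. Let $n=M-t$, so that $P_{t+1}=nP_t$. For $p\mid b$, Lemma \ref{valuation} gives $v_p(P_t)\leq t+bH$. Hence $z/P_t\in b^{e'-t-bH}\N$. Let $j$ be an integer with
\begin{equation}\label{range}
e+1-t\leq j\leq e'-t-bH.
\end{equation}
Then $z/(P_{t+1}b^j)$ lies in $\frac1n\Z$ but not in $\Z$. Since $P_t\geq b^t$, we also have $0<y/(P_{t+1}b^j)<1/n$. The sum of these two numbers is $(n-1)!/b^j$, so its fractional part is at least $1/n\geq b^{-H}$. Therefore $S((n-1)!)$ meets $[j-H,j)$.

The range \eqref{range} has length at least $G-bH-1\geq kH$, so it contains $k+1$ integers $j$ spaced $H$ apart. This gives $\nu((n-1)!)\geq k+1$. As $N\leq n-1\leq2N$, we have a contradiction, and the claim follows.

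Now cut $M!$ at all its gaps of length at least $G$. By the claim, every piece is divisible by $P_{M-N}^\flat\geq b^{0.99(M-N)H}$. Applying \eqref{flat} to one piece, we see that the gaps of $M!$ of length less than $G$ have total length at least $NH/3$. For $i\geq0$, let $m_i$ be the number of gaps with length in $[2^{-i-1}G,2^{-i}G)$. Then $\sum_im_i2^{-i}G\geq NH/3$. Since $\sum_i2^{-i/2}<4$, there is $i$ with
$$m_i\geq2^{i/2}\frac{NH}{12G}\gg2^{i/2}\frac Nk.$$

Let $u=\lceil2^{-i-1}G/H\rceil$. Then $u\gg2^{-i}k$ and $M+u\leq2N$, and each of these $m_i$ gaps has length greater than $(u-1)H$. We cut $M!$ at them and apply Lemma \ref{additive} and Proposition \ref{chain}, as in \eqref{block}. This gives
$$\frac uk\leq\sum_{s=0}^{u-1}\frac1{\nu((M+s)!)}\ll\frac{u^{2/3}}{m_i}.$$
Hence $k\gg m_iu^{1/3}\gg2^{i/6}Nk^{-2/3}$, and so $k\gg N^{3/5}$.
\end{proof}

\section{Proof of Theorem \ref{hyper}}\label{sec3}

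When $a_{n+1}/a_n$ is not an integer, a gap of $a_n$ need not survive in $a_{n+1}$. We show instead that two nearby terms with a run of zeros in the same place are cut there in the same proportion.

For coprime $u,v\in\N$, we put $\hgt(u/v)=\log_b\max\{u,v\}$. For positive rationals $x,x'$, we have
$$\hgt(xx')\leq\hgt(x)+\hgt(x'),\qquad\hgt(x^\flat)\leq\hgt(x),\qquad|\log_bx|\leq\hgt(x).$$

\begin{lem}\label{samecut}
Let $y,y'\in\D$, $h\in\N$ and $j\in\Z$. Suppose that $\hgt(y/y')\leq h$ and that neither $S(y)$ nor $S(y')$ meets $[j-h,j)$. Then $y_{<j}/y=y'_{<j}/y'$.
\end{lem}

\begin{proof}
Write $vy=uy'$ with $u,v\in\N$ and $u,v\leq b^h$. Then $vy_{<j}-uy'_{<j}\in b^j\Z$. Both $vy_{<j}$ and $uy'_{<j}$ lie in $[0,b^j)$, so they are equal.
\end{proof}

The next proposition takes the place of Proposition \ref{chain}.

\begin{prop}\label{general}
Let $A\geq2$ and $0<\delta<1$. There are $\sigma,C>0$, depending only on $A$ and $\delta$, with the following property. Let $H\geq1$ be real, let $I$ be a set of $\ell$ consecutive integers, and let $y_n$ $(n\in I)$ be positive rationals such that
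\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $\hgt(y_n/y_{n'})\leq AH|n-n'|$ for all $n,n'\in I$,
\item $\hgt\bigl((y_n/y_{n'})^\flat\bigr)\geq H|n-n'|$ for all $n,n'\in I$ with $|n-n'|\geq A$.
\end{enumerate}
Then
$$\sum_{n\in I,\ y_n\in\D}\nu(y_n)^{-\sigma}\leq C\ell^\delta.$$
\end{prop}

\begin{proof}
We put $K=2^{1+1/\delta}$ and $C=AK$, and we take $\sigma>7$ so large that
\begin{equation}\label{sigma}
729AK\sum_{m\geq2}m^{6-\sigma}\leq\frac12.
\end{equation}
We use induction on $\ell$. The conditions (i) and (ii) are preserved when we pass to a subinterval and when we multiply all $y_n$ by the same positive rational. The case $\ell\leq AK$ is trivial. Suppose that $\ell>AK$ and put $W=H\ell/K$, so that $W>2$. We consider only indices $n$ with $y_n\in\D$. Such an index is called \textbf{short} if $\lambda(y_n)\leq W$, and \textbf{long} otherwise.

If $n$ and $n'$ are short, then $y_n^\flat$ and $y_{n'}^\flat$ are integers less than $b^W$, by \eqref{flat}. By (ii), either $|n-n'|<A$ or $H|n-n'|<W$. In both cases $|n-n'|<\ell/K$. So the short indices lie in an interval with at most $2\ell/K<\ell$ elements. By the induction hypothesis, they contribute at most
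\begin{equation}\label{short}
C(2\ell/K)^\delta=\tfrac12C\ell^\delta.
\end{equation}

Let $n$ be long and let $E_n=\max S(y_n)=\lfloor\log_by_n\rfloor$. The gaps $(e,e')$ of $y_n$ with $e'>E_n-W/2$ have total length at least $\min\{W/2,\lambda(y_n)-1\}=W/2$. We list their lengths as $g_2\geq g_3\geq\cdots$. Since $\sum_{m\geq2}m^{-2}<1$, there is $m\geq2$ with $g_m\geq W/(2m^2)$. We fix such an $m$ and call it the \textbf{type} of $n$. We cut $y_n$ at the $m-1$ longest of these gaps, and among the $m$ pieces we choose one, $z_n$, with
\begin{equation}\label{light}
\nu(z_n)\leq\nu(y_n)/m.
\end{equation}
We claim that, for every $m\geq2$,
\begin{equation}\label{type}
\sum_{n\text{ of type }m}\nu(y_n)^{-\sigma}\leq729AKm^{6-\sigma}C\ell^\delta.
\end{equation}
Together with \eqref{sigma} and \eqref{short}, this completes the induction.

Fix $m$ and put $h=\lfloor W/(4m^2)\rfloor$. If $h=0$, then $\ell\leq KW<4Km^2$. Each term in \eqref{type} is at most $m^{-\sigma}$, so the claim holds. Suppose that $h\geq1$. Then
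$$\frac W{8m^2}\leq h\leq\frac W{16}.$$

Let $n$ have type $m$. Every gap $(e,e')$ at which we have cut $y_n$ has length at least $2h$. If $j$ is the largest multiple of $h$ not exceeding $e'$, then $e<j-h<j\leq e'$ and $j\in[E_n-W,E_n]$. Therefore
\begin{equation}\label{piece}
z_n=(y_n)_{<j'_n}-(y_n)_{<j_n}
\end{equation}
for some $j_n\in h\Z\cup\{-\infty\}$ and $j'_n\in h\Z\cup\{+\infty\}$, where each finite $j\in\{j_n,j'_n\}$ lies in $[E_n-W,E_n]$ and satisfies $S(y_n)\cap[j-h,j)=\emptyset$.

We divide $I$ into consecutive intervals $J$ with $\lfloor h/(AH)\rfloor+1$ elements, the last one possibly shorter. Their number is at most $\ell AH/h+1\leq9AKm^2$, and each has at most $\ell/(16AK)+1<\ell$ elements. For indices $n,n'\in J$ of type $m$, the condition (i) gives $\hgt(y_n/y_{n'})\leq h$, and hence $|E_n-E_{n'}|\leq h$. So all the finite $j_n,j'_n$ with $n\in J$ lie in an interval of length $W+h$. This interval contains at most $8m^2+2$ multiples of $h$. Thus the pair $(j_n,j'_n)$ takes at most $(8m^2+3)^2\leq81m^4$ values on $J$.

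We group the indices of type $m$ according to the triple $(J,j_n,j'_n)$. There are at most $729AKm^6$ groups. By Lemma \ref{samecut} and \eqref{piece}, the ratio $z_n/y_n$ has the same value $\rho>0$ for all $n$ in a group $\mathcal G\subset J$. By \eqref{light} and the induction hypothesis for $(\rho y_n)_{n\in J}$,
$$\sum_{n\in\mathcal G}\nu(y_n)^{-\sigma}\leq m^{-\sigma}\sum_{n\in J,\ \rho y_n\in\D}\nu(\rho y_n)^{-\sigma}\leq m^{-\sigma}C\ell^\delta.$$
Summing over the groups, we get \eqref{type}.
\end{proof}

It remains to check (i) and (ii) for $(a_n)$ on intervals of length $N^{1-\delta}$.

\begin{proof}[Proof of Theorem \ref{hyper}]
Let $0<\delta<1$. In this proof, constants may depend on $b$, $\delta$ and the sequence. For $\alpha\in\Q$ and $s\in\Z$, the function $(X+\alpha+s)/(X+\alpha)$ has the form $Q(X+1)/Q(X)$ with $Q\in\Q(X)$. Collecting the zeros and poles of $R$ which differ by integers, we can therefore write
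$$R(X)=c\,\frac{Q(X+1)}{Q(X)}\prod_{i=1}^sL_i(X)^{e_i},\qquad L_i(X)=d_iX+r_i.$$
Here $c$ is a positive rational, $Q\in\Q(X)$, $e_i\in\Z\setminus\{0\}$, the integers $d_i\geq1$ and $r_i$ are coprime, and the numbers $r_i/d_i$ are distinct modulo $1$. Since the sequence is not degenerate, $s\geq1$.

Let $N$ be large, let $N\leq n'<n\leq2N$, and suppose that $k=n-n'\leq N^{1-\delta}$. Then
\begin{equation}\label{ratio}
\frac{a_n}{a_{n'}}=\frac{Q(n)}{Q(n')}\,x,\qquad x=c^k\prod_{i=1}^sP_i^{e_i},\qquad P_i=\prod_{n'\leq j<n}L_i(j).
\end{equation}
We have $\hgt(Q(n)/Q(n'))\ll\log N$, and hence
\begin{equation}\label{upper}
\hgt(a_n/a_{n'})\ll k\log N.
\end{equation}

For $i\neq1$ and $n'\leq j,j'<n$, the integer
$$d_iL_1(j)-d_1L_i(j')=d_1d_i\Bigl(j-j'+\frac{r_1}{d_1}-\frac{r_i}{d_i}\Bigr)$$
is nonzero and has absolute value at most $Bk$, for a constant $B$. We take $B$ larger than $b$ and than the numerator and denominator of $c$. Let $P^*$ be the largest divisor of $P_1$ composed of primes greater than $Bk$. None of the primes dividing $P^*$ divides any $P_i$ with $i\neq1$. So $P^*$ divides the numerator or the denominator of $x^\flat$.

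Since $N/2\leq L_1(j)\leq N^2$, Lemma \ref{valuation} gives
$$P^*\geq\frac{(N/2)^k}{k!\,N^{2\pi(Bk)}}\geq2^{-k}N^{\delta k-2\pi(Bk)},$$
where $\pi$ is the prime counting function. As $\pi(Bk)=o(k)$, it follows from \eqref{ratio} that there is a constant $k_0$ such that, for all large $N$,
\begin{equation}\label{lower}
\hgt\bigl((a_n/a_{n'})^\flat\bigr)\geq\log_bP^*-O(\log N)\geq\frac\delta2\,k\log_bN\qquad(k_0\leq k\leq N^{1-\delta}).
\end{equation}

Put $H=\frac\delta2\log_bN$. By \eqref{upper} and \eqref{lower}, there is $A\geq2$, independent of $N$, such that $(a_n)$ satisfies the hypotheses of Proposition \ref{general} on every interval in $[N,2N]$ with at most $N^{1-\delta}$ elements. We cover $[N,2N]$ by $O(N^\delta)$ such intervals and obtain
$$\sum_{N\leq n\leq2N}\nu(a_n)^{-\sigma}\ll N^{2\delta}.$$
With $\varepsilon=\delta/\sigma$, the number of $n\in[N,2N]$ such that $\nu(a_n)\leq n^\varepsilon$ is thus $O(N^{3\delta})$. The theorem follows by summing over dyadic intervals and replacing $\delta$ by $\delta/3$.
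\end{proof}

\end{document}
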